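\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\parskip=2mm
\parindent=0mm

\title[A short proof of the quenched functional CLT]
{A short proof of the quenched functional CLT \\ in random sceneries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary: 60F17, 60G50; Secondary: 22D40, 37A25, 11D61}
\keywords{quenched functional central limit theorem, random scenery,
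self-intersections, cumulant, toral automorphisms, unit equation,
exponential mixing}

\begin{abstract}
We give a short proof of the quenched functional central limit theorem of Cohen
and Conze for the sums of a random field along a random walk. One criterion
covers their four models: i.i.d.\ variables, moving averages, commuting
automorphisms of a torus and exponentially mixing actions. For the torus, an
elementary count replaces the theorem on $S$-unit equations. For exponentially
mixing actions, the planar walk needs only a moment of order 2.
\end{abstract}

\maketitle
\tableofcontents

\section*{\bf Introduction}

Let $X=(X_\ell)_{\ell\in\Z^d}$ be a centered, strictly stationary real random
field (r.f.) on a probability space $(E,\mu)$, and let $(Z_n)$ be a random walk
(r.w.) in $\Z^d$ defined on another space $(\Omega,\PP)$. Once a path $\omega$ is
fixed, the sums $S_n=\sum_{k<n}X_{Z_k(\omega)}$ are random variables on $E$. A
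functional central limit theorem (FCLT) for these sums is called \emph{quenched}
if it holds for $\PP$-a.e.\ $\omega$.\footnote{Fixing the scenery instead of the
path is a different problem, see \cite{GPS}.}

When $X$ is i.i.d., this is the model of Kesten and Spitzer \cite{KS}. For a
centered planar walk, Bolthausen \cite{Bo} proved the FCLT under $\PP\times\mu$.
Cohen and Conze \cite{CC}, following their quenched CLT \cite{CC17}, obtained the
quenched FCLT for i.i.d.\ fields, moving averages, commuting automorphisms of a
torus, and actions which are exponentially mixing of all orders (Theorems 2.2,
4.1, 6.4 and 7.4 of \cite{CC}). They give the details in the planar case and
indicate the extension to transient walks.

Their proof has two tightness arguments, one based on associated variables
\cite{NW}, the other on blocks and an inequality of M\'oricz \cite{Mo}. In both,
the bound for a sum starting at time $a$ has a constant depending on the path
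shifted by $a$, which is controlled through return times to a good set of paths.
For the torus, they use the theorem on $S$-unit equations \cite{ESS} and mixing of
all orders \cite{SW}, two consequences of the subspace theorem. For exponentially
mixing actions, they use the cumulant estimates of \cite{BG} and the asymptotics
of the maximal local time \cite{DPRZ}, for a walk with moments of all orders.

We prove the four theorems, for planar and for transient walks, without these
tools. The simplification comes from two observations.

1) Time can be measured by the number $V_n$ of self-intersections. We show that
\[
\E_\mu|S_b-S_a|^4\le C\,V_n^{1/2}\,(V_b-V_a)^{3/2},\qquad 0\le a\le b\le n .
\]
Only quantities counted from time $0$ occur on the right, so no return times are
needed. The exponent $3/2$ is enough for tightness. It also absorbs the fourth
cumulant on all scales, so no blocks are needed.

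2) For this bound, and for the finite dimensional distributions, it is enough
that the sum of the cumulants of a given order $r\ge3$ over a box of size $R$
grows more slowly than every power of $R$. On the torus, therefore, we do not
need to know that a unit equation has finitely many non-degenerate solutions. A
bound by a power of $\log R$ suffices, and it follows from Cramer's rule.

Several ingredients are borrowed. The method of cumulants goes back to Leonov
\cite{Le}, and their summability is a classical hypothesis \cite{Br}. The use of
fourth moments with the super-additivity of $V_n$, the truncation and the passage
to a triangular form are in \cite{CC}. The count of solutions is a gap principle
of the kind used for the small solutions of Diophantine problems (cf.\ \cite{BS},
\cite{Ev}). The clusters of Section \ref{mixing} are an idea of Bj\"orklund and
Gorodnik \cite{BG}. We prove what we use, apart from textbook results such as the
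local limit theorem, the ergodic theorem and the method of moments. The variant
for the Lorentz process sketched in \cite{CC} is not considered.

Section \ref{walk} contains the estimates on the walk and Section \ref{criterion}
the criterion. The models are treated in Sections \ref{iid}, \ref{torus} and
\ref{mixing}.

\section{\bf Self-intersections of the r.w.\ and variance}\label{walk}

\subsection{\bf The random walk}\

Let $Z_n=\zeta_0+\dots+\zeta_{n-1}$, where the $\zeta_i$ are i.i.d.\ and
integrable,\footnote{Integrability is removed in Remarks \ref{final}. We denote
by $|\cdot|$ the sup norm, by $\diam$ the corresponding diameter, and by $C$ a
constant which may change from line to line.} and let $\theta$ be the shift on
the sequence $(\zeta_i)$. Throughout, we are in one of the following cases, each
with its normalisation $\lambda_n$ and a bounded function $\gamma$ on $\Z^d$.

\emph{Recurrent case.} Here $d=2$ and $\zeta_0$ is centered, with a finite
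nonsingular covariance matrix $\Sigma$. If $L$ is the group generated by the
support of $\zeta_0$, we put
\[
\lambda_n=n\log n,\qquad \gamma(p)=\frac{[\Z^2:L]}{\pi\sqrt{\det\Sigma}}\,1_L(p).
\]
\emph{Transient case.} Here $d\ge1$ and $\sum_k\PP(Z_k=0)<\infty$. We put
\[
\lambda_n=n,\qquad \gamma(p)=1_{p=0}+\sum_{k\ge1}\bigl[\PP(Z_k=p)+\PP(Z_k=-p)\bigr].
\]
Let $w_n(\ell)=\#\{0\le k<n: Z_k=\ell\}$ be the local time, and
\[
V_{a,b}(p)=\#\{(u,v): a\le u,v<b,\ Z_v-Z_u=p\},\qquad V_n=V_{0,n}(0)=\|w_n\|_2^2 .
\]
By the Cauchy--Schwarz inequality, and since $w_a$ and $w_b-w_a$ are nonnegative,
\begin{equation}\label{super}
V_{a,b}(p)\le V_{a,b}(0)=\|w_b-w_a\|_2^2\le V_b-V_a .
\end{equation}

\subsection{\bf Almost sure estimates}\

The next proposition contains all that we need about the path. It is essentially
known (\cite{Bo}, \cite{Ce}, \cite{CC17}, \cite{CC}). The variance is bounded by
the classical device of cutting the path in two (cf.\ \cite{LG}).

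\begin{prop}\label{path}
There is a set $\Omega_0$ of probability $1$ on which
\begin{gather}
\lambda_n^{-1}\,V_{\fl{ns},\fl{nt}}(p)\to\gamma(p)\,(t-s)
\quad\text{for all } 0\le s\le t\le1,\ p\in\Z^d, \label{lln}\\
\max_{k\le n}|Z_k|=O(n),\qquad \|w_n\|_\infty=O(n^\eps)\quad\text{for all }\eps>0.
\label{size}
\end{gather}
\end{prop}

\begin{proof}
Put $g_n(p)=\E\,w_n(p)=\sum_{k<n}\PP(Z_k=p)$.

1) \emph{Proof of \eqref{lln} in the recurrent case.}

a) \emph{Mean.} Let $e$ be a point of the support of $\zeta_0$, and $L_0$ the group
generated by the support of $\zeta_0-e$. Then $Z_k\in ke+L_0$, and the local limit
theorem (\cite[Theorem 22.1]{BR}, on the lattice $L_0$) states that, uniformly in
$p\in ke+L_0$,
\[
k\,\PP(Z_k=p)=\frac{[\Z^2:L_0]}{2\pi\sqrt{\det\Sigma}}\,
\exp\Bigl(-\frac{\langle p,\Sigma^{-1}p\rangle}{2k}\Bigr)+o(1).
\]
As $e$ generates $L/L_0$, a point of $L$ belongs to $ke+L_0$ for exactly one class
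of $k$ modulo $[L:L_0]$. Hence $g_n(p)=(\frac12\gamma(p)+o(1))\log n$ and
\[
\E\,V_{0,n}(p)=\sum_{k=1}^n\bigl[g_k(p)+g_k(-p)\bigr]-n1_{p=0}
=(\gamma(p)+o(1))\,\lambda_n .
\]
Moreover $\|g_n\|_2\le\sum_{k<n}\sup_p\PP(Z_k=p)^{1/2}\le C\sqrt n$.

b) \emph{Variance.} For $n\ge2$ and $a=\fl{n/2}$, write
\[
V_{0,n}(p)=V_{0,a}(p)+V_{a,n}(p)+I(p)+I(-p),
\]
where $I(p)=\#\{(u,v):0\le u<a\le v<n,\ Z_v-Z_u=p\}$. The sequences
$(Z_a-Z_{a-j})_j$ and $(Z_{a+j}-Z_a)_j$ are independent copies of the walk. So,
with $M(x,y)=\E[w_n(x)w_n(y)]$, we have
\[
\E\,I(p)^2\le\sum_{x,y}M(x,y)\,M(p-x,p-y)\le\|M\|_2^2 .
\]
By the Markov property, $M(x,y)\le g_n(x)g_n(y-x)+g_n(y)g_n(x-y)$, so that
$\|M\|_2\le2\|g_n\|_2^2\le Cn$. Since $V_{0,a}(p)$ and $V_{a,n}(p)$ are independent,
the standard deviation $s_n$ of $V_{0,n}(p)$ satisfies
$s_n\le(s_a^2+s_{n-a}^2)^{1/2}+Cn$. As $s_1=0$ and
$(a^2+(n-a)^2)^{1/2}\le\frac34n$, induction gives $s_n\le4Cn$.

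c) \emph{Convergence.} The variable $V_{a,b}(p)$ has the law of $V_{0,b-a}(p)$.
Thus, for $n=2^j$, the left side of \eqref{lln} has variance $O(j^{-2})$ and its
mean tends to the right side. By the Borel--Cantelli lemma, a.s.\ \eqref{lln}
holds along $n=2^j$ for all $p$ and all rational $s,t$. The left side is monotone
in $s$ and in $t$ and the limit is continuous, so this convergence is uniform in
$(s,t)$. For a general $n$, take $N=2^j\in[n,2n)$, apply the uniform convergence
at $(sn/N,tn/N)$, and note that $(n/N)\lambda_N\sim\lambda_n$.

2) \emph{Proof of \eqref{lln} in the transient case.} By the ergodic theorem, the
pairs $(u,v)$ with a fixed difference $v-u=k\ge0$ contribute
$n(t-s)\PP(Z_k=p)+o(n)$, and those with $v-u>m$ contribute at most
\[
\sum_{u<n}\Bigl(\sum_{k>m}1_{Z_k=p}\Bigr)\circ\theta^u=n\sum_{k>m}\PP(Z_k=p)+o(n).
\]
The same holds for the pairs with $u>v$, with $-p$ in place of $p$. Let
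$m\to\infty$.

3) \emph{Proof of \eqref{size}.} The first bound follows from the law of large
numbers. Considering the first visit to each site, we get
$\|w_n\|_\infty\le\max_{u<n}w_n(0)\circ\theta^u$. By the Markov property,
$\E\,w_n(0)^q\le q!\,g_n(0)^q$ for every integer $q\ge1$, and $g_n(0)=O(\log n)$.
Hence $\PP(\|w_n\|_\infty>n^\eps)=O(n^{1-q\eps}\log^qn)$, which is summable for
$q>2/\eps$.
\end{proof}

\subsection{\bf The variance and the quenched FCLT}\

From now on $\omega\in\Omega_0$ is fixed, and constants may depend on it. We put
\[
S_n=\sum_{k<n}X_{Z_k}=\sum_\ell w_n(\ell)X_\ell,\qquad
Y_n(t)=\lambda_n^{-1/2}S_{\fl{nt}},\quad t\in[0,1].
\]
In all the models $\sum_p|\E_\mu(X_0X_p)|<\infty$. Since
$\|S_b-S_a\|_2^2=\sum_pV_{a,b}(p)\,\E_\mu(X_0X_p)$, it follows from \eqref{super},
\eqref{lln} and dominated convergence that, for $s\le t$,
\begin{equation}\label{var}
\|Y_n(t)-Y_n(s)\|_2^2\to\sigma^2(t-s),\quad\text{where }
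\sigma^2=\sum_p\gamma(p)\,\E_\mu(X_0X_p).
\end{equation}
In the recurrent aperiodic case ($L=\Z^2$), this is
$\sigma^2=\varphi(0)/(\pi\sqrt{\det\Sigma})$, where $\varphi$ is the spectral
density of $X$.

We say that $X$ \emph{satisfies the quenched FCLT} if, for every
$\omega\in\Omega_0$, the process $Y_n$ converges in law in $D[0,1]$ to $\sigma W$,
where $W$ is the Wiener process. The value $\sigma=0$ is allowed. It suffices
(see \cite{Bi}) to prove the convergence of the finite dimensional distributions
and, for every $\eps>0$,
\begin{equation}\label{tight}
\lim_{N\to\infty}\limsup_n\,
\mu\Bigl(\sup_{|t-s|\le1/N}|Y_n(t)-Y_n(s)|>3\eps\Bigr)=0 .
\end{equation}
As $\lambda_{kn}\sim k\lambda_n$, the convergence then holds on every bounded
interval of time.

\section{\bf Cumulants, tightness and FCLT}\label{criterion}

\subsection{\bf Cumulants}\

Let $m$ be a complex function on the subsets of $\{1,\dots,r\}$, with
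$m(\emptyset)=1$. Denote by $\kappa(m)$ the coefficient of $t_1\cdots t_r$ in the
formal series $\log\sum_Jm(J)\prod_{i\in J}t_i$. It is a polynomial in the numbers
$m(J)$ which depends only on $r$. If $I$ is a nonempty proper subset of
$\{1,\dots,r\}$, then
\begin{equation}\label{split}
m(J)=m(J\cap I)\,m(J\setminus I)\ \text{ for all }J
\quad\Longrightarrow\quad\kappa(m)=0,
\end{equation}
because the logarithm is then a sum of two series in disjoint sets of variables.

For bounded random variables $U_i$, the choice $m(J)=\E_\mu\prod_{i\in J}U_i$ gives
the joint cumulant $\kappa(U_1,\dots,U_r)$, a bounded multilinear form on
$L^\infty$. We write $\kappa_r(U)$ when all the $U_i$ equal $U$. If $U$ is centered,
then $\kappa_2(U)=\E_\mu U^2$ and $\E_\mu U^4=3\kappa_2(U)^2+\kappa_4(U)$.

For a bounded stationary r.f.\ $X$ and $R\le\infty$, we put
\[
K_r(R)=\sum_{\ell_1=0,\ \diam\{\ell_1,\dots,\ell_r\}\le R}
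|\kappa(X_{\ell_1},\dots,X_{\ell_r})| .
\]
Let $w$ be a function on $\Z^d$ with a finite support of diameter at most $R$. By
H\"older's inequality, $\sum_\ell\prod_i|w(\ell+\ell_i)|\le\|w\|_r^r$. Hence, by
multilinearity and stationarity,
\begin{equation}\label{holder}
\Bigl|\kappa_r\Bigl(\sum_\ell w(\ell)X_\ell\Bigr)\Bigr|
\le K_r(R)\,\|w\|_r^r\le K_r(R)\,\|w\|_\infty^{r-2}\,\|w\|_2^2,\qquad r\ge2 .
\end{equation}

\subsection{\bf A maximal inequality}\

The following lemma is a special case of \cite{Mo}. We prove it by Kolmogorov's
chaining.

\begin{lem}\label{max}
Let $G_0\le\dots\le G_n$ and $M\ge0$ be real numbers, and $U_0,\dots,U_n$ random
variables with $\E|U_b-U_a|^4\le M(G_b-G_a)^{3/2}$ for $a\le b$. Then, with an
absolute constant $C$,
\[
\E\max_k|U_k-U_0|^4\le CM(G_n-G_0)^{3/2}.
\]
\end{lem}

\begin{proof}
After deleting repetitions and rescaling, we may assume that $M=1$ and
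$0=G_0<\dots<G_n=1$. Let $\Phi$ be the piecewise affine function with
$\Phi(G_k)=U_k$. The bound $\|\Phi(t)-\Phi(s)\|_4\le|t-s|^{3/8}$ holds if $s,t$ are
nodes or lie in the same piece. So it holds for all $s,t$ with a factor $3$.
Expanding $t$ in base $2$, we get
\[
\sup_t|\Phi(t)-\Phi(0)|\le
\sum_{j\ge1}\ \max_{0\le i<2^j}|\Phi((i+1)2^{-j})-\Phi(i2^{-j})| .
\]
The $L^4$ norm of the $j$-th term is at most $2^{j/4}\cdot3\cdot2^{-3j/8}$, which
is summable.
\end{proof}

\subsection{\bf A criterion for the quenched FCLT}

\begin{thm}\label{crit}
Let $X$ be a bounded, centered, stationary real r.f. Suppose that
$K_2(\infty)<\infty$ and that $K_r(R)=O(R^\eps)$ as $R\to\infty$, for all $r\ge3$
and $\eps>0$. Then $X$ satisfies the quenched FCLT.
\end{thm}

\begin{proof}
By \eqref{lln}, $V_n\le C\lambda_n$. By \eqref{size} and \eqref{holder}, for each
$r\ge3$,
\begin{equation}\label{small}
\Bigl|\kappa_r\Bigl(\sum_\ell w(\ell)X_\ell\Bigr)\Bigr|\le C_r\,n^{1/4}\,\|w\|_2^2
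\quad\text{whenever } |w|\le w_n .
\end{equation}

1) \emph{Finite dimensional distributions.} By \eqref{var} and polarisation, the
covariances of $Y_n$ tend to those of $\sigma W$. If $\sum_j|c_j|\le1$, then by
\eqref{small} the cumulant of order $r\ge3$ of $\sum_jc_jY_n(t_j)$ is
$O(n^{1/4}\lambda_n^{1-r/2})$, which tends to $0$. The method of moments and the
Cram\'er--Wold theorem give the convergence.

2) \emph{Tightness.} Let $0\le a<b\le n$ and $V=\|w_b-w_a\|_2^2$, so that
$1\le V\le C\lambda_n$. Using \eqref{holder} for $r=2$, \eqref{small} for $r=4$,
and then \eqref{super}, we get
\[
\E_\mu|S_b-S_a|^4\le C\,(V^2+n^{1/4}V)\le C\lambda_n^{1/2}\,V^{3/2}
\le C\lambda_n^{1/2}\,(V_b-V_a)^{3/2}.
\]
Put $a_i=\fl{in/N}$. By Lemma \ref{max}, the probability in \eqref{tight} is at
most
\[
\sum_{i<N}\mu\Bigl(\max_{a_i\le k\le a_{i+1}}|S_k-S_{a_i}|>\eps\lambda_n^{1/2}\Bigr)
\le\frac C{\eps^4}\sum_{i<N}\Bigl(\frac{V_{a_{i+1}}-V_{a_i}}{\lambda_n}\Bigr)^{3/2}.
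\]
By \eqref{lln}, the right side tends to $C\eps^{-4}\gamma(0)^{3/2}N^{-1/2}$ as
$n\to\infty$.
\end{proof}

\section{\bf I.i.d.\ sceneries and their moving averages}\label{iid}

Let $(\xi_\ell)_{\ell\in\Z^d}$ be centered i.i.d.\ real variables with
$\E_\mu\xi_0^2=1$, and let $(a_q)_{q\in\Z^d}$ be real numbers with
$\|a\|_1=\sum_q|a_q|<\infty$. The i.i.d.\ scenery corresponds to $a_q=1_{q=0}$.

\begin{thm}\label{thmiid}
The r.f.\ $X_\ell=\sum_qa_q\xi_{\ell-q}$ satisfies the quenched FCLT. In the
recurrent aperiodic case, $\sigma^2=(\sum_qa_q)^2/(\pi\sqrt{\det\Sigma})$.
\end{thm}

\begin{proof}
1) \emph{Bounded variables.} If $\xi_0$ is bounded, \eqref{split} gives
\[
\kappa(X_{\ell_1},\dots,X_{\ell_r})=\kappa_r(\xi_0)\sum_q\prod_ia_{\ell_i-q}.
\]
So $K_r(\infty)\le|\kappa_r(\xi_0)|\,\|a\|_1^r$, and Theorem \ref{crit} applies.

2) \emph{An $L^2$ bound.} We claim that every centered i.i.d.\ field
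$(\eta_\ell)$ in $L^2$ satisfies
\begin{equation}\label{L2}
\E\max_{k\le n}\Bigl|\sum_\ell w_k(\ell)\eta_\ell\Bigr|^2\le C\,V_n\,\E\eta_0^2,
\end{equation}
with an absolute constant $C$. By Jensen's inequality, subtracting an independent
copy of $\eta$ does not decrease the left side, and it doubles the right side. So
we may assume that $\eta_\ell=\eps_\ell|\eta_\ell|$, where the $\eps_\ell$ are
independent fair signs, independent of the moduli. Fix the moduli, and put
$U_k=\sum_\ell w_k(\ell)\eta_\ell$ and $G_k=\sum_\ell w_k(\ell)^2\eta_\ell^2$.
Averaging over the signs,
\[
\E_\eps|U_b-U_a|^4\le3\Bigl(\sum_\ell(w_b-w_a)(\ell)^2\,\eta_\ell^2\Bigr)^2
\le3\,G_n^{1/2}(G_b-G_a)^{3/2}.
\]
Lemma \ref{max} gives $\E_\eps\max_kU_k^2\le(\E_\eps\max_kU_k^4)^{1/2}\le CG_n$.
Since $\E G_n=V_n\E\eta_0^2$, the claim follows.

3) \emph{Truncation.} Write $\xi_\ell=\xi'_\ell+\eta_\ell$, where $\xi_\ell'$ is
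$\xi_\ell1_{|\xi_\ell|\le M}$ minus its mean, and let $Y_n'$ be the process built
from $\xi'$. By 1), $Y_n'$ converges in law to $\|\xi_0'\|_2\,\sigma W$. By
Minkowski's inequality and \eqref{L2}, applied to each translate of $\eta$,
\[
\bigl\|\sup_t|Y_n(t)-Y_n'(t)|\,\bigr\|_2\le C\,\|a\|_1\,\|\eta_0\|_2 ,
\]
with $C$ independent of $n$ and $M$. As $M\to\infty$, $\|\eta_0\|_2\to0$ and
$\|\xi_0'\|_2\to1$. The result follows (\cite[Theorem 3.2]{Bi}).
\end{proof}

\section{\bf Commuting automorphisms of a torus}\label{torus}

Let $A_1,\dots,A_d\in GL(\rho,\Z)$ be commuting matrices and
$A^\ell=A_1^{\ell^1}\cdots A_d^{\ell^d}$ for $\ell=(\ell^1,\dots,\ell^d)$. They act on
$E=\T^\rho$ with its Haar measure $\mu$. We assume that the action is totally
ergodic, that is, $1$ is not an eigenvalue of $A^\ell$ for $\ell\ne0$.

\begin{thm}\label{thmtorus}
Let $f$ be a real centered function on $\T^\rho$ with
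$\|\hat f\|_1=\sum_v|\hat f(v)|<\infty$. Then the r.f.\ $X_\ell=f\circ A^\ell$
satisfies the quenched FCLT.
\end{thm}

In this section $R\ge3$. Constants may depend on $r$ and on the matrices (or on
$F$ and $\alpha$ below), but not on $R$, nor on the coefficients $a_i$ or the
vectors $v_i$.

\subsection{\bf Unit equations in a box}\

Let $F$ be a number field and $\ell\mapsto\alpha^\ell$ an injective homomorphism
from $\Z^d$ into the group of units of its ring of integers. For $u\in F^*$, put
$h(u)=\max_\tau\bigl|\log|\tau u|\bigr|$, where $\tau$ runs over the embeddings of
$F$ in $\C$. Clearly $h(u/u')\le h(u)+h(u')$. We use two classical facts.

(i) \emph{If $u\ne0$ is an algebraic integer of $F$ and $|\tau u|\le e^t$ for all
$\tau$, then $h(u)\le[F:\Q]\,t$.} Indeed, $\prod_\tau|\tau u|$ is a positive
integer.

(ii) \emph{We have $|\ell|\le Ch(\alpha^\ell)$ and $h(\alpha^\ell)\le C|\ell|$.}
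Indeed, $\ell\mapsto h(\alpha^\ell)$ extends to a seminorm on $\R^d$. Its balls
contain finitely many points of $\Z^d$, because a bound on the conjugates of
$\alpha^\ell$ bounds the integer coefficients of its minimal polynomial. So the
seminorm does not vanish on a line, and it is a norm.

\begin{lem}\label{gap}
Let $r\ge2$ and let $a_1,\dots,a_r\in F$ be not all zero. There is a set
$D\subset\Z^d$ with $\#D\le C(\log R)^{r-2}$ such that every solution of
\begin{equation}\label{unit}
a_1\alpha^{\ell_1}+\dots+a_r\alpha^{\ell_r}=0,\qquad
\diam\{\ell_1,\dots,\ell_r\}\le R,
\end{equation}
satisfies $\ell_i-\ell_k\in D$ for some $i\ne k$.
\end{lem}

\begin{proof}
We use induction on $r$. For $r=2$, the difference $\ell_1-\ell_2$ can take at most
one value. Let $r\ge3$. If some $a_i$ is zero, the induction hypothesis applies.
So we assume that no $a_i$ is zero, and that $a_r=-1$. Let $\mathcal S$ be the set
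of the points $z=(\ell_i-\ell_r)_{i<r}\in(\Z^d)^{r-1}$ given by the solutions of
\eqref{unit}. They satisfy
\[
\sum_{i<r}a_i\alpha^{z_i}=1,\qquad |z|\le R .
\]
Call a set $P\subset\mathcal S$ \emph{flat} if the vectors $(\alpha^{z_i})_{i<r}$,
$z\in P$, do not span $F^{r-1}$. A single point is flat. The points of a flat set
satisfy a common nontrivial equation with $r-1$ terms, to which the induction
hypothesis applies. Hence it is enough to cover $\mathcal S$ by $O(\log R)$ flat
sets.

Put $H(z)=\max_{i<r}h(a_i\alpha^{z_i})$. We claim that, for a constant $C_1\ge1$,
\begin{equation}\label{cramer}
H(z)\le C_1\diam P\quad\text{if $P$ is not flat and } z\in P .
\end{equation}
Indeed, choose $z^{(1)},\dots,z^{(r-1)}\in P$ which give independent vectors. The
nonzero numbers $u_i=a_i\alpha^{z_i}$ solve the invertible system
\[
\sum_{i<r}\alpha^{z^{(k)}_i-z_i}\,u_i=1,\qquad k=1,\dots,r-1 .
\]
Its coefficients are algebraic integers whose conjugates have modulus at most
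$e^{C\diam P}$, and $\diam P\ge1$. By Cramer's rule, $u_i$ is a quotient of two
nonzero algebraic integers which satisfy a bound of the same form. Now (i) gives
\eqref{cramer}.

On the other hand, (ii) gives $|z-z'|\le C(H(z)+H(z'))$ for $z,z'\in\mathcal S$.
So the set $\{H\le1\}$ has $O(1)$ points. Likewise each layer
$\{2^j<H\le2^{j+1}\}$, $j\ge0$, has diameter $O(2^j)$. It can therefore be cut into
$O(1)$ sets of diameter at most $2^j/C_1$, and these are flat by \eqref{cramer}.
Finally, the set $\{H>2C_1R\}$ is flat by \eqref{cramer}, since
$\diam\mathcal S\le2R$. Thus only $O(\log R)$ layers are needed.
\end{proof}

\subsection{\bf Relations between characters and proof of the FCLT}\

For $v\in\Z^\rho$, let $\chi_v(x)=e^{2\pi i\langle v,x\rangle}$. Then
$\chi_v\circ A^\ell=\chi_{B^\ell v}$, where $B^\ell$ is the transpose of $A^\ell$. A
relation $\sum_iB^{\ell_i}v_i=0$ is called \emph{minimal} if no nonempty proper
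subsum vanishes. We count such relations by the usual induction which merges
terms (cf.\ \cite[Section 4]{ESS}).

\begin{lem}\label{minimal}
Let $r\ge1$ and $v_1,\dots,v_r\in\Z^\rho$. Up to a common translation, there are at
most $C(\log R)^{r^2}$ tuples $(\ell_1,\dots,\ell_r)$ of diameter at most $R$ for
which $\sum_iB^{\ell_i}v_i=0$ is a minimal relation.
\end{lem}

\begin{proof}
This is trivial for $r=1$. For $r\ge2$, we may assume that the $v_i$ are nonzero.
Let $F$ be the field generated by the eigenvalues of $A_1,\dots,A_d$. In a suitable
basis of $F^\rho$, the commuting matrices $B^\ell$ are upper triangular. Their
diagonal entries are units, and by total ergodicity each entry is an injective
homomorphism $\ell\mapsto\alpha^\ell$. Consider the last coordinate, in this basis,
at which some $v_i$ is nonzero. In that coordinate, the relation becomes an
equation \eqref{unit} whose coefficients are not all zero.

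By Lemma \ref{gap}, $\ell_i-\ell_k=p$ for some $i\ne k$ and $p\in D$. For fixed
$(i,k,p)$, the identity
$B^{\ell_i}v_i+B^{\ell_k}v_k=B^{\ell_k}(B^pv_i+v_k)$ turns the relation into a
minimal relation with $r-1$ fixed vectors. There are $O((\log R)^{r-2})$ triples
$(i,k,p)$, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtorus}]
For nonzero $v,v'$, at most one $\ell$ satisfies $v+B^\ell v'=0$. Hence
$K_2(\infty)\le\|\hat f\|_1^2$.

Let $r\ge3$ and fix $v_1,\dots,v_r$. Let $D'$ consist of $0$ and of all the
differences $\ell_i-\ell_k$, $i,k\in J$, occurring in minimal relations
$\sum_{i\in J}B^{\ell_i}v_i=0$ of diameter at most $R$, where
$J\subset\{1,\dots,r\}$. By Lemma \ref{minimal}, $\#D'\le C(\log R)^{r^2}$.

Take a tuple $(\ell_1,\dots,\ell_r)$ of diameter at most $R$, with $\ell_1=0$. The
moment $m(J)$ of the characters $\chi_{v_i}\circ A^{\ell_i}$ is $1$ if
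$\sum_{i\in J}B^{\ell_i}v_i=0$, and $0$ otherwise. Join $i$ and $k$ by an edge when
$\ell_i-\ell_k\in D'$, and let $I$ be a connected component of this graph. A
vanishing sum splits into minimal relations, each of which lies inside $I$ or
inside its complement. Therefore $m(J)=m(J\cap I)\,m(J\setminus I)$ for all $J$.

By \eqref{split}, the cumulant of these characters is zero unless the graph is
connected. In that case each $\ell_i$ is a sum of $r-1$ elements of $D'$, which
leaves at most $(\#D')^{r^2}$ tuples. This count is uniform in $v_1,\dots,v_r$, and
each cumulant is bounded in terms of $r$ alone. Expanding $f$ in its Fourier
series, we obtain
\[
K_r(R)\le C\,\|\hat f\|_1^r\,(\log R)^{r^4},
\]
and Theorem \ref{crit} applies.
\end{proof}

\section{\bf Exponentially mixing actions}\label{mixing}

Let $(T^\ell)_{\ell\in\Z^d}$ be a measure preserving action on $(E,\mu)$. Let
$\mathcal A\subset L^\infty(\mu)$ be an invariant algebra, with seminorms $N_s$,
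$s=2,3,\dots$, such that
\begin{equation}\label{norms}
N_s(fg)\le C_sN_{s+1}(f)N_{s+1}(g),\qquad N_s(T^\ell f)\le C_se^{c_s|\ell|}N_s(f).
\end{equation}
As in \cite{BG} and \cite{CC}, we assume exponential mixing of all orders: for
each $k\ge2$ there are $\delta_k>0$ and $s_k$ such that, for $s>s_k$,
$f_i\in\mathcal A$ and $\ell_i\in\Z^d$,
\begin{equation}\label{mix}
\Bigl|\E_\mu\prod_{i=1}^kT^{\ell_i}f_i-\prod_{i=1}^k\E_\mu f_i\Bigr|
\le C_{k,s}\,e^{-\delta_k\min_{i\ne j}|\ell_i-\ell_j|}\prod_{i=1}^kN_s(f_i).
\end{equation}

\begin{thm}\label{thmmix}
For every real centered $f\in\mathcal A$, the r.f.\ $X_\ell=T^\ell f$ satisfies the
quenched FCLT.
\end{thm}

\begin{proof}
Fix $r\ge2$, $s>\max_{k\le r}s_k$ and $\delta=\min_{k\le r}\delta_k$. Let
$\eta\in(0,\frac12]$, to be chosen below, and let $\ell_1,\dots,\ell_r$ have diameter
$\Delta>0$. One of the disjoint intervals $(\eta^{j+1}\Delta,\eta^j\Delta]$,
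$0\le j\le r^2$, contains none of the distances $|\ell_i-\ell_k|$. Denote it by
$(\eta\beta,\beta]$. Since $2\eta\beta\le\beta$, the condition
$|\ell_i-\ell_k|\le\eta\beta$ defines an equivalence relation on $\{1,\dots,r\}$. It
has at least two classes, and points from different classes are at distance
greater than $\beta$.

For each class $I$, let $p_I$ be one of the points $\ell_i$, $i\in I$. For
$J\subset\{1,\dots,r\}$, we have
\[
\prod_{i\in J}X_{\ell_i}=\prod_{I:\,I\cap J\ne\emptyset}T^{p_I}g_I,
\qquad g_I=\prod_{i\in I\cap J}T^{\ell_i-p_I}f .
\]
By \eqref{norms}, $N_s(g_I)\le Ce^{c\eta\beta}$, with $c$ independent of $\eta$. Put
$m(J)=\E_\mu\prod_{i\in J}X_{\ell_i}$ and $\tilde m(J)=\prod_Im(J\cap I)$. Then
\eqref{mix} gives $|m(J)-\tilde m(J)|\le Ce^{(rc\eta-\delta)\beta}$. We choose $\eta$
so that $rc\eta\le\delta/2$.

By \eqref{split}, $\kappa(\tilde m)=0$. As $\kappa$ is a polynomial and the moments
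are bounded,
\[
|\kappa(X_{\ell_1},\dots,X_{\ell_r})|=|\kappa(m)-\kappa(\tilde m)|
\le Ce^{-\delta\beta/2}\le C\exp\bigl(-\tfrac12\delta\eta^{r^2}\Delta\bigr).
\]
Hence $K_r(\infty)<\infty$ for every $r\ge2$, and Theorem \ref{crit} applies.
\end{proof}

\begin{rems}\label{final}
1) The diagonal actions on $SL(n,\R)/\Gamma$ considered in \cite[Section 7.2]{CC}
satisfy \eqref{norms} and \eqref{mix} for smooth compactly supported functions, by
\cite{BEG}. So Theorem \ref{thmmix} covers them.

2) A transient walk needs no moment at all. Integrability of $\zeta_0$ served only
to bound $\max_{k\le n}|Z_k|$, and \eqref{small} holds without this bound when
$K_r(\infty)<\infty$. Thus the proofs of Theorems \ref{thmiid} and \ref{thmmix} apply
to every transient walk.

To extend Theorem \ref{thmtorus} to such walks, and for this purpose only, we use
\cite[Theorem 1.1]{ESS}: for $a_i\in\C^*$, the number of solutions of
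$a_1x_1+\dots+a_kx_k=1$ without vanishing subsum, in a subgroup of $(\C^*)^k$ of
finite rank, is bounded in terms of $k$ and the rank. Apply it to a minimal
vanishing subsum of the nonzero terms of \eqref{unit}, divided by one of its terms.
This gives Lemma \ref{gap} with $R=\infty$ and $\#D\le C$. The rest of Section
\ref{torus} then shows that $K_r(\infty)\le C\|\hat f\|_1^r$.
\end{rems}

\end{document}
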